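\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=green!50!black]{hyperref}
\newtcolorbox{graybox}{colback=gray!22,colframe=gray!22,boxrule=0pt,arc=0mm,breakable}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\HH}{\mathsf H_2}
\newcommand{\hSigma}{\widehat\Sigma}
\newcommand{\htheta}{\widehat\theta}
\newcommand{\Npar}{N_{\mathrm{par}}}
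\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Sharp Sampling Threshold\\on the Boolean Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weinberger recently determined, up to a factor $\exp\{O(k^{1/3})\}$, how many
noisy samples are needed to reach the parametric rate in the worst known
subspace of degree-$k$ polynomials on the Boolean cube. We give a short,
elementary proof of his theorem in its full range of parameters.

The upper bound comes from applying an entropy inequality to the polynomial
with the largest $(2+2s)$-th moment. This replaces both the
Kirshner--Samorodnitsky moment theorem and the expansion of its implicit rate
function. For the lower bound, we write down an explicit family of polynomials
that are orthogonal by parity, and then change measure. Harmonic polynomials,
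small empirical eigenvalues and the exact minimax formula are no longer
needed. As a by-product, the upper bound holds with an absolute constant for
all degrees up to half the ambient dimension.
\end{abstract}

{\small\noindent\textbf{Keywords:} minimax regression, Boolean cube,
low-degree polynomials, log-Sobolev inequality, Fano's inequality.\par}

\section{Introduction}

Least squares in a known $m$-dimensional space of functions has error of order
$\sigma^2m/n$ once the sample size $n$ is large enough. The necessary size
depends on the space. If its functions are large only on a rare set of inputs,
then most observations say little about them. For polynomials on the Boolean
cube, the degree limits how rare that set can be.

\begin{graybox}
\textbf{Statistical question.} From which sample size on does every
$m$-dimensional space of degree-$k$ polynomials in $d$ signs admit estimation
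at the parametric rate?
\end{graybox}

Weinberger \cite{Wei26} answered this question with a sharp exponent and a
remainder of order $k^{1/3}$. His proof, the only one we know of, rests on
four substantial results from analysis, algebraic combinatorics and
statistics. We show that none of them is needed.

\subsection{Preliminaries}

We keep the notation of \cite{Wei26}. Expectations, inner products and norms
of functions on $\{-1,1\}^d$ refer to the uniform measure $\mu_d$. The
characters $\chi_U(x)=\prod_{i\in U}x_i$ with $|U|\le k$ span the space
$\cP_{d,k}$, whose dimension is $D_{d,k}$. We write $S_d=x_1+\dots+x_d$.
Logarithms are natural unless a base is shown.

\smallskip\noindent\textbf{Statistical setup.}
A subspace $V\subseteq\cP_{d,k}$ is given, with an orthonormal basis
$\Phi=(\phi_1,\dots,\phi_m)^\top$. For an unknown $\theta\in\R^m$, one observes
\[
 (X_i,Y_i),\qquad Y_i=\theta^\top\Phi(X_i)+\xi_i,\qquad 1\le i\le n,
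\]
where all $X_i\sim\mu_d$ and $\xi_i\sim N(0,\sigma^2)$ are independent and
$\sigma>0$. Let $\Pp_\theta$ be the law of the data, $\E_n$ the sample
average, and $\hSigma=\E_n[\Phi\Phi^\top]$. Put $t=\log(1/\delta)$. The
minimax risk over possibly randomized estimators is
\[
 \mathcal R^*_{n,\delta}(V)=\inf_{\htheta}\sup_{\theta\in\R^m}
 \inf\bigl\{u\ge0:\Pp_\theta(\|\htheta-\theta\|_2^2\le u)\ge1-\delta\bigr\}.
\]
It does not depend on the choice of $\Phi$. The threshold
$\Npar=\Npar(d,k,m,A,\delta)$ is the least integer $N\ge1$ such that
\begin{equation}\label{eq:rate}
 \mathcal R^*_{n,\delta}(V)\le A\sigma^2(m+t)/n
\end{equation}
for all $n\ge N$ and all $m$-dimensional $V\subseteq\cP_{d,k}$.

\smallskip\noindent\textbf{The exponent.}
With $\HH$ denoting binary entropy and $0\le q\le1/2$, set
\[
 \Psi(q)=\log2-\HH\bigl(\tfrac12-\sqrt{q(1-q)}\bigr),\qquad
 \Lambda_{d,k}=d\Psi(k/d),\qquad M_{d,k}=\binom d{\lfloor k^{1/3}\rfloor}.
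\]
For $0<q<1/2$, define $\lambda>0$ by $\tanh\lambda=2\sqrt{q(1-q)}$, or
equivalently by $1/\cosh\lambda=1-2q$. Substituting and differentiating gives
\begin{equation}\label{eq:psi}
 \Psi(q)=\lambda\tanh\lambda-\log\cosh\lambda,\qquad
 \Psi'(q)=2\lambda/\sinh\lambda.
\end{equation}
Hence $\Psi$ is increasing, concave and $2$-Lipschitz. Since $\Psi(0)=0$, we
have $0\le\Lambda_{d,k}\le2k$.

\smallskip\noindent\textbf{Textbook facts.}
Besides the chain rule for entropy, we use two standard facts.
\begin{itemize}
\item \emph{Sauer's lemma} \cite{VC71,Sau72}. Open half-spaces in $\R^m$ have
VC dimension $m+1$. Hence they cut out at most $(eN/v)^v$ subsets of any $N$
points, for every real $v$ with $m+1\le v\le N$.
\item \emph{Data processing} \cite[Chapter~2]{CT06}. For every event $G$,
\begin{equation}\label{eq:dpi}
 \KL(\sP\|\sQ)\ge\kl\bigl(\sP(G),\sQ(G)\bigr),\qquad
 \kl(a,b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}.
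\end{equation}
On $\{a\ge b\}$, the function $\kl$ increases in $a$ and decreases in $b$.
Also $\kl(a,b)\ge a\log(1/b)-\log2$.
\end{itemize}

\subsection{Contributions}

We prove the main theorem of \cite{Wei26} in the following slightly more
explicit form.

\begin{graybox}
\begin{theorem}[Minimax sample threshold]\label{thm:main}
Let $A\ge16$, $1\le k\le d/2$, $1\le m\le D_{d,k}$, $0<\delta\le1/4$ and
$t=\log(1/\delta)$. Then
\[
 \log\frac{\Npar}{m+t}\le\Lambda_{d,k}+12k^{1/3},
\]
and ordinary least squares achieves this bound. If moreover $k\le q_0d$ with
$q_0<1/2$, and $m\le\max\{M_{d,k},t\}$, then
\[
 \log\frac{\Npar}{m+t}\ge\Lambda_{d,k}-\frac{C\sqrt A}{1-2q_0}\,k^{1/3},
\]
where $C$ is an absolute constant.
\end{theorem}
\end{graybox}

The table shows how the four main steps change. Every entry in the right
column is proved below.

\begin{center}\small
\begin{tabularx}{\linewidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
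\toprule
Step & In \cite{Wei26} & Here\\
\midrule
Moments & The theorem of \cite{KS21} and a third-order expansion of its rate
 & One Lagrange condition and an entropy inequality
 (Proposition~\ref{prop:moment})\\
Stable sampling & Symmetrization, contraction and the inequality of \cite{Bou02}
 & Symmetrization and a union bound (Proposition~\ref{prop:stable})\\
Many directions & The harmonic identities of \cite{FM19}, with a radial factor
 for each degree
 & One radial factor and a parity argument (Proposition~\ref{prop:family})\\
Lower bound & The exact formula of \cite{EHE24} and a count of small eigenvalues
 & Two applications of \eqref{eq:dpi} (Proposition~\ref{prop:lower})\\
\bottomrule
\end{tabularx}
\end{center}

\subsection{Related work}

\noindent\textbf{The original proof.}
Several ideas below are Weinberger's \cite{Wei26}. These are the form of the
moment estimate, clipping with $s\asymp k^{-1/3}$, the use of a common rare
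set, and the separate treatment of $m>t$ and $m\le t$.
Lemma~\ref{lem:window} is his smooth window of Krawtchouk polynomials, which
we reprove in condensed form. Products of differences of paired coordinates
are standard harmonic polynomials, and serve in \cite{FM19,Wei26} to evaluate
norms. We use them directly to build the basis of the hard model.

\smallskip\noindent\textbf{Log-Sobolev inequalities and moments.}
Lemma~\ref{lem:lsi} is Samorodnitsky's inequality \cite{Sam08}, developed
further in \cite{PS19}. We include the usual tensorization proof. Kirshner
and Samorodnitsky \cite{KS21} bound all moments of order at least two. They
use induction on the dimension, Hanner's inequality and fine estimates for
Krawtchouk polynomials. Our estimate is useful only near the second moment,
which is all that regression requires. It combines two classical devices: the
Stroock--Varopoulos inequality \cite{Str84,Var85}, and the variational
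equation of an extremizer, as used for log-Sobolev constants in \cite{Rot81}.
We have not seen them combined in this way for low-degree polynomials.

\smallskip\noindent\textbf{Empirical covariance and Fano's method.}
Koltchinskii and Mendelson \cite{KM15} bound the smallest empirical eigenvalue
by integrating over a VC class of level sets. We follow them, and use a
shifted symmetrization of the kind found in \cite{ZH18}. The first case of
our lower bound is Fano's method with a continuous prior \cite{DW13,CGZ16}.
The second is a two-point argument in the style of Le Cam.

\section{Technical overview}

\subsection{The upper bound via an extremal polynomial}
A log-Sobolev inequality bounds the entropy of $g^2$ by the average Fourier
degree of $g$. To control the $(2+2s)$-th moment of $h\in\cP_{d,k}$, we want to
apply it to a multiple of $|h|^{1+s}$, which need not have low degree. We
therefore take $h$ to \emph{maximize} the moment. The Lagrange condition then
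forces the average degree of $|h|^{1+s}$ to be at most $(1+s^2)k$. This costs
$2ks^2$ in the exponent, while passing from moments to tails costs $O(1/s)$.
The two costs balance at order $k^{1/3}$.

\subsection{The lower bound via paired coordinates}
Group the coordinates into pairs. Multiply the differences within some of the
pairs, and multiply the result by a symmetric polynomial in the other
coordinates. Different choices of pairs give orthogonal functions, because
they have different parities under a swap. Wherever such a product is nonzero,
the chosen pairs contribute nothing to $S_d$. All these functions therefore
concentrate on the same Hamming ball $E$. Under a Gaussian prior, $n$
observations then carry information at most $m/4+O_A(\sqrt{mn\mu_d(E)})$ about
$\theta$, whereas the parametric rate requires $3m/4$. Thus $n$ must be at
least of order $m/\mu_d(E)$.

\subsection{Limitations}
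The lower bound covers the same model dimensions as \cite{Wei26}. Its constant
depends on $q_0$, and Remark~\ref{rem:q0} shows that it must. Our argument also
yields the subspace uncertainty principle of \cite{Wei26}
(Remark~\ref{rem:up}). We do not revisit the other results of that paper.

\section{From an entropy inequality to stable sampling}

Let $\Delta$ be the linear operator with $\Delta\chi_U=|U|\chi_U$. It preserves
$\cP_{d,k}$, and its Dirichlet form is
\[
 \cE(f,g)=\E[f\,\Delta g]
 =2^{-d-1}\sum_{\{x,x'\}}\bigl(f(x)-f(x')\bigr)\bigl(g(x)-g(x')\bigr),
\]
where the sum runs over the edges of the cube.

\subsection{The entropy inequality}

\begin{lemma}[Samorodnitsky]\label{lem:lsi}
If $g\ge0$ and $\E[g^2]=1$, then $\cE(g,g)\le d/2$ and
\[
 \E[g^2\log g^2]\le d\,\Psi\bigl(\cE(g,g)/d\bigr).
\]
\end{lemma}

\begin{proof}
Draw a vertex $\omega$ from $g^2\mu_d$, and a uniformly random edge through
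$\omega$. Let $a,b$ be the values of $g$ at the ends of this edge, and put
\[
 y=\frac{(a-b)^2}{2(a^2+b^2)}\in[0,\tfrac12],\qquad\text{so that}\qquad
 \frac12-\sqrt{y(1-y)}=\frac{\min\{a^2,b^2\}}{a^2+b^2}.
\]
Given the edge, $\omega$ is one of its ends with probabilities proportional to
$a^2$ and $b^2$. Its conditional entropy is therefore $\log2-\Psi(y)$. Each
edge is drawn with probability $(a^2+b^2)/(d2^d)$, so $\E[y]=\cE(g,g)/d$. The
chain rule gives $H(\omega)\ge\sum_iH(\omega_i\mid\omega_j,\,j\ne i)$ for the
Shannon entropy $H$. Hence, by concavity of $\Psi$,
\[
 \E[g^2\log g^2]=d\log2-H(\omega)\le d\,\E[\Psi(y)]\le d\,\Psi(\E[y]).\qedhere
\]
\end{proof}

\subsection{Moments of an extremal polynomial}

\begin{proposition}[Moment bound]\label{prop:moment}
Let $1\le k\le d/2$ and $s>0$. Every $h\in\cP_{d,k}$ with $\|h\|_2=1$ satisfies
\[
 \log\E[|h|^{2+2s}]\le s\Lambda_{d,k}+2ks^3.
\]
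\end{proposition}

\begin{proof}
By compactness, we may assume that $h$ maximizes $Z=\E[|h|^{2+2s}]$ on the unit
sphere of $\cP_{d,k}$. Put $g=|h|^{1+s}/\sqrt Z$, so that $\E[g^2]=1$.

\emph{Step 1: the Lagrange condition.}
At the maximum, $\E[h|h|^{2s}f]=Z\,\E[hf]$ for all $f\in\cP_{d,k}$. Here the
multiplier is identified by taking $f=h$. Taking $f=\Delta h$ instead gives
\[
 \cE(h|h|^{2s},h)=Z\,\E[h\,\Delta h]\le kZ.
\]

\emph{Step 2: the average degree of $g$.}
For real $a\ge b$, Cauchy--Schwarz gives the Stroock--Varopoulos inequality
\[
 \bigl(|a|^{1+s}-|b|^{1+s}\bigr)^2
 \le\Bigl((1+s)\int_b^a|u|^s\,du\Bigr)^2
 \le\frac{(1+s)^2}{1+2s}\,(a-b)\bigl(a|a|^{2s}-b|b|^{2s}\bigr).
\]
The fraction is at most $1+s^2$. Summing over edges and using Step~1, we get
$\cE(g,g)\le k+ks^2$. Since $\Psi$ is increasing and $2$-Lipschitz,
Lemma~\ref{lem:lsi} yields
\[
 \E[g^2\log g^2]\le\Lambda_{d,k}+2ks^2.
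\]

\emph{Step 3: from entropy to the moment.}
Jensen's inequality for the probability measure $g^2\mu_d$ gives
\[
 Z^{-1/(1+s)}=\E\bigl[g^{2/(1+s)}\bigr]
 \ge\exp\Bigl\{-\frac s{1+s}\,\E[g^2\log g^2]\Bigr\}.
\]
Thus $\log Z\le s\,\E[g^2\log g^2]$, and Step~2 finishes the proof.
\end{proof}

\subsection{Stable sampling by counting level sets}

\begin{proposition}[Stable sampling]\label{prop:stable}
Let $1\le k\le d/2$, $0<\delta\le1/4$ and $B=\exp\{\Lambda_{d,k}+4k^{1/3}\}$.
If $V\subseteq\cP_{d,k}$ has dimension $m$ and $n\ge100(m+t)B\log B$, then
$\Pp(\hSigma\succeq\frac13I_m)\ge1-\delta/2$.
\end{proposition}

\begin{proof}
\emph{Step 1: all level sets are sampled.}
Let $\cF$ be the family of sets $\{|h|>1\}$ with $h\in V$, and put
$v=m+t\ge m+1$. The trace of $\{|\theta^\top\Phi|>1\}$ on $2n$ inputs is
determined by which of the corresponding $4n$ vectors $\pm\Phi(x)$ lie in the
half-space $\{u:\theta^\top u>1\}$. By Sauer's lemma, $\cF$ has at most
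$\Pi=(4en/v)^v$ traces on these inputs. Define
\[
 W=\max_{F\in\cF}\sum_{i=1}^n\bigl(\tfrac12\mu_d(F)-\1_F(X_i)\bigr).
\]
For an independent second sample $X_1',\dots,X_n'$, Jensen's inequality gives
\[
 \E[2^W]\le\E\Bigl[\max_{F\in\cF}\prod_{i=1}^n
 2^{\frac12\1_F(X_i')-\1_F(X_i)}\Bigr].
\]
Swap each pair $X_i,X_i'$ according to an independent fair coin, which does not
change the right side. Fix the $2n$ inputs and bound the maximum by a sum over
traces. For each trace the factors are independent, and each has mean $1$,
$2^{-1/2}$ or $(2^{1/2}+2^{-1})/2<1$. Hence $\E[2^W]\le\Pi$.

Write $x=n/v$. By Markov's inequality, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:W}
 \frac Wn\le\frac{\log_2(2\Pi/\delta)}n\le\frac{\log_2(30x)}x\le\frac1{12B}.
\end{equation}
The middle step uses $\log(2/\delta)\le v$ and $4e^2<30$. For the last step, it
suffices by monotonicity to take $x=100B\log B$. Then $30x\le B^5$ because
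$B\ge e^4$, and $5/(100\log2)<1/12$.

\emph{Step 2: integrating over levels.}
Let $h\in V$ have unit norm. Proposition~\ref{prop:moment} with $s=k^{-1/3}$
gives
\[
 \E[h^2\1_{\{h^2>B\}}]\le B^{-s}\E[|h|^{2+2s}]\le e^{-2}<\tfrac16,
\]
so $\E[\min\{h^2,B\}]\ge5/6$. The set $\{h^2>u\}$ belongs to $\cF$ for every
$u>0$. On the event \eqref{eq:W}, all unit $h\in V$ therefore satisfy
\[
 \E_n[h^2]\ge\int_0^B\E_n[\1_{\{h^2>u\}}]\,du
 \ge\int_0^B\Bigl(\frac12\mu_d(h^2>u)-\frac1{12B}\Bigr)du
 \ge\frac5{12}-\frac1{12}=\frac13.\qedhere
\]
\end{proof}

\section{From paired coordinates to a concentrated subspace}

In this section $L=\lfloor k^{1/3}\rfloor$ and $\tau=2\sqrt{k(d-k)}$. We
reserve $2L$ pairs of coordinates, which leaves $D=d-4L$ coordinates and degree
$k-2L$ for a symmetric factor.

\subsection{One symmetric polynomial}

\begin{lemma}[Smooth window, after Weinberger]\label{lem:window}
If $216\le k\le d/2$, there is a symmetric $w\in\cP_{D,k-2L}$ with $\|w\|_2=1$
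and $\|(S_D-\tau)w\|_2\le30\tau L^{-2}$.
\end{lemma}

\begin{proof}
The symmetric functions $e_j=\binom Dj^{-1/2}\sum_{|U|=j}\chi_U$ on
$\{-1,1\}^D$ are orthonormal. Counting how often each character occurs in
$S_De_j$ gives
\[
 S_De_j=a_{j+1}e_{j+1}+a_je_{j-1},\qquad a_j=\sqrt{j(D+1-j)}.
\]
Put $\ell=k-3L$ and $\beta(u)=\max\{1-u^2,0\}^2$. Let $w=\sum_jc_je_j$ with
$c_j=\beta((j-\ell)/L)$. Then $\deg w\le k-2L$. At least $L$ coefficients are
at least $9/16$, so $\|w\|_2^2\ge3L/10$.

The coefficient of $e_j$ in $(S_D-\tau)w$ vanishes unless $|j-\ell|\le L$, and
equals
\[
 \tfrac\tau2(c_{j-1}-2c_j+c_{j+1})
 +(a_j-\tfrac\tau2)c_{j-1}+(a_{j+1}-\tfrac\tau2)c_{j+1}.
\]
The second difference has absolute value at most $8L^{-2}$, because $\beta'$ is
$8$-Lipschitz on $\R$. For $|j-\ell|\le L$ and $i\in\{j,j+1\}$, both $i/k$ and
$(D+1-i)/(d-k)$ are within $4L/k\le4L^{-2}$ of $1$. So is their geometric mean
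$2a_i/\tau$. Each coefficient thus has absolute value at most $8\tau L^{-2}$,
and at most $3L$ of them are nonzero. Hence
$\|(S_D-\tau)w\|_2^2\le640\,\tau^2L^{-4}\|w\|_2^2$. Now normalize $w$.
\end{proof}

\subsection{Many orthogonal copies}

\begin{proposition}[A concentrated family]\label{prop:family}
Let $0<\rho<1$ and $1\le k\le q_0d$ with $q_0<1/2$. There are $M_{d,k}$
orthonormal functions $\phi\in\cP_{d,k}$ and one set $E$ such that
$\E[\phi^2\1_{E^c}]\le\rho$ for each of them, and
\begin{equation}\label{eq:small}
 \mu_d(E)\le\exp\Bigl\{-\Lambda_{d,k}+\frac{480\,k^{1/3}}{(1-2q_0)\sqrt\rho}\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
If $k<216$, then $\Lambda_{d,k}\le72k^{1/3}$. In that case take the characters
of degree $L$, and let $E$ be the whole cube. Assume now that $k\ge216$.

\emph{Step 1: the functions.}
For $T\subseteq\{1,\dots,\lfloor d/2\rfloor\}$ with $|T|=2L$, let $x^T$ list
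the $D$ coordinates outside the pairs $\{2i-1,2i\}$, $i\in T$. With $w$ from
Lemma~\ref{lem:window}, define
\[
 \phi_T(x)=w(x^T)\prod_{i\in T}\frac{x_{2i-1}-x_{2i}}{\sqrt2}\in\cP_{d,k}.
\]
The factors are independent and have unit norm, so $\|\phi_T\|_2=1$. Swapping
$x_{2i-1}$ and $x_{2i}$ negates $\phi_T$ if $i\in T$, and fixes it otherwise.
Distinct $\phi_T$ are therefore orthogonal. Since $d/L\ge2L^2\ge72>25e$, their
number is
\[
 \binom{\lfloor d/2\rfloor}{2L}\ge\Bigl(\frac d{5L}\Bigr)^{2L}
 \ge\Bigl(\frac{ed}L\Bigr)^L\ge M_{d,k}.
\]

\emph{Step 2: the set.}
Put $\eps=30L^{-2}/\sqrt\rho$ and $E=\{S_d\ge(1-\eps)\tau\}$. Wherever
$\phi_T(x)\ne0$, we have $S_d(x)=S_D(x^T)$. Hence
\[
 \E[\phi_T^2\1_{E^c}]\le\frac{\|(S_d-\tau)\phi_T\|_2^2}{(\eps\tau)^2}
 =\frac{\|(S_D-\tau)w\|_2^2}{(\eps\tau)^2}\le\rho.
\]
Take $\lambda$ as in \eqref{eq:psi} for $q=k/d$, so that $\tanh\lambda=\tau/d$.
Markov's inequality for $e^{\lambda S_d}$ gives
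\[
 \mu_d(E)\le e^{-\lambda(1-\eps)\tau}(\cosh\lambda)^d
 =\exp\{-\Lambda_{d,k}+\eps\lambda\tau\}.
\]
Finally,
$\lambda\tau\le\tau\sinh\lambda=(\tau^2/d)\cosh\lambda\le4k/(1-2q_0)$ and
$kL^{-2}\le4k^{1/3}$. This proves \eqref{eq:small}.
\end{proof}

\begin{remark}[Subspace uncertainty]\label{rem:up}
The swaps preserve $E$, so the $\phi_T$ are orthogonal on $E^c$ as well. Thus
$\E[h^2\1_{E^c}]\le\rho\E[h^2]$ for every $h$ in their span. Conversely, suppose
that some unit $h\in\cP_{d,k}$ and some set $E$ satisfy this inequality.
H\"older's inequality gives $(1-\rho)^{1+s}\le\mu_d(E)^s\,\E[|h|^{2+2s}]$.
Proposition~\ref{prop:moment} with $s=k^{-1/3}$ then yields
$\mu_d(E)\ge\exp\{-\Lambda_{d,k}-2(1-\log(1-\rho))k^{1/3}\}$. These are the two
halves of the uncertainty principle in \cite{Wei26}.
\end{remark}

\section{Changes of measure and the sampling theorem}

\begin{proposition}[A rare set must be sampled often]\label{prop:lower}
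Let $A\ge16$, $\rho=1/(1000A)$, $0<\delta\le1/4$ and $p=\mu_d(E)$. Assume one
of the following:
\begin{itemize}
\item[(i)] $m>t$, and $\E[\phi_j^2\1_{E^c}]\le\rho$ for all $j\le m$;
\item[(ii)] $m\le t$, $p\le1/2$, and $\E[\phi_1^2\1_{E^c}]\le\rho$.
\end{itemize}
If \eqref{eq:rate} holds at sample size $n$, then $np\ge\rho(m+t)$.
\end{proposition}

\begin{proof}
Rescale so that $\sigma=1$, and put $r^2=3A\max\{m,t\}/n$. This is strictly
larger than the right side of \eqref{eq:rate}, so some estimator satisfies
\begin{equation}\label{eq:good}
 \Pp_\theta(\|\htheta-\theta\|_2<r)\ge1-\delta\qquad\text{for all }\theta.
\end{equation}
We adjoin its internal randomness, if any, to all the laws below. This changes
no divergence.

\emph{Case (i): a Gaussian prior.}
Let $\kappa=500A/n=1/(2\rho n)$. Under $\sP$, draw $\theta\sim N(0,\kappa I_m)$
and then the data from $\Pp_\theta$. Under $\sQ$, draw $\theta$ and the inputs
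in the same way. Given these, draw the responses independently as
$Y_i\sim N(0,1+\kappa\|\Phi(X_i)\|_2^2)$. The formula for the divergence of two
Gaussians gives
\[
 \KL(\sP\|\sQ)
 =\frac n2\,\E\Bigl[\log(1+\kappa\|\Phi\|_2^2)
   +\frac{1+(\theta^\top\Phi)^2}{1+\kappa\|\Phi\|_2^2}-1\Bigr]
 =\frac n2\,\E\bigl[\log(1+\kappa\|\Phi\|_2^2)\bigr],
\]
because the fraction has mean $1$ over $\theta$. Use $\log(1+u)\le u$ on $E^c$
and $\log(1+u)\le\sqrt u$ on $E$. By Cauchy--Schwarz and $\E[\|\Phi\|_2^2]=m$,
\begin{equation}\label{eq:info}
 \KL(\sP\|\sQ)\le\frac n2\bigl(\kappa\rho m+\sqrt{\kappa mp}\bigr)
 =\frac m4+\frac12\sqrt{\frac{mnp}{2\rho}}.
\end{equation}

Let $G=\{\|\htheta-\theta\|_2<r\}$. Then $\sP(G)\ge3/4$ by \eqref{eq:good}.
Under $\sQ$, the estimator is independent of $\theta$. The density of $\theta$
is at most $(2\pi\kappa)^{-m/2}$, and a ball of radius $r$ has volume at most
$(2\pi er^2/m)^{m/2}$. Hence
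\[
 \sQ(G)\le\Bigl(\frac{er^2}{m\kappa}\Bigr)^{m/2}
 =\Bigl(\frac{3e}{500}\Bigr)^{m/2}\le e^{-2m}.
\]
Now \eqref{eq:dpi} gives $\KL(\sP\|\sQ)\ge\frac32m-\log2\ge\frac34m$. Comparing
with \eqref{eq:info}, we obtain $np\ge2\rho m\ge\rho(m+t)$.

\emph{Case (ii): two points.}
Under $\sQ$, let the inputs be uniform on $E^c$ and the responses standard
normal, all independent. The open balls of radius $r$ around the two points
$(\pm r,0,\dots,0)$ are disjoint. For one of these points $\theta$, the event
$G=\{\|\htheta-\theta\|_2\ge r\}$ therefore has $\sQ(G)\ge1/2$. Also
$\Pp_\theta(G)\le\delta$ by \eqref{eq:good}. So \eqref{eq:dpi} gives
\[
 \frac12\log\frac1{4\delta(1-\delta)}\le\KL(\sQ\|\Pp_\theta)
 =n\log\frac1{1-p}+\frac{nr^2\,\E[\phi_1^2\1_{E^c}]}{2(1-p)}
 \le2np+\frac{3t}{1000}.
\]
The left side is at least $t/10$. Indeed, $4\delta^{4/5}(1-\delta)$ increases
on $(0,1/4]$ and equals $(243/256)^{1/5}<1$ at $1/4$. Thus
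$np\ge t/25\ge\rho(m+t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{Step 1: upper bound.}
Let $n\ge100(m+t)B\log B$, with $B$ as in Proposition~\ref{prop:stable}. For
every $m$-dimensional $V$, we have $\hSigma\succeq\frac13I_m$ with probability
at least $1-\delta/2$. Given such inputs, the least-squares error has law
$N(0,\sigma^2\hSigma^{-1}/n)$. Its squared norm is then stochastically at most
$3\sigma^2/n$ times a chi-squared variable $\chi_m^2$. Since
$\E[e^{\chi_m^2/4}]=2^{m/2}$,
\[
 \Pp\bigl(\chi_m^2>5(m+t)\bigr)\le2^{m/2}e^{-5(m+t)/4}\le\delta/2.
\]
Least squares therefore achieves \eqref{eq:rate} with constant $15\le A$. Using
$\log B\le6k$ and $601k\le e^{8k^{1/3}}$, we conclude that
\[
 \Npar\le\lceil100(m+t)B\log B\rceil\le601k(m+t)B
 \le(m+t)\exp\{\Lambda_{d,k}+12k^{1/3}\}.
\]

\emph{Step 2: lower bound.}
Apply Proposition~\ref{prop:family} with $\rho=1/(1000A)$. If $m>t$, then
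$m\le M_{d,k}$, and we let $V$ be the span of $m$ of the resulting functions.

If $m\le t$, keep just one of the functions and call it $\phi_1$. Should
$\mu_d(E)$ exceed $1/2$, replace $\phi_1$ by $(1+x_1)/\sqrt2$ and $E$ by
$\{x_1=1\}$. The new function vanishes off the new set, and \eqref{eq:small}
still holds. Extend $\phi_1$ to $m$ orthonormal functions in $\cP_{d,k}$, and
let $V$ be their span.

In either case, Proposition~\ref{prop:lower} applies at $n=\Npar$ and gives
$\Npar\,\mu_d(E)\ge\rho(m+t)$. By \eqref{eq:small},
\[
 \log\frac{\Npar}{m+t}
 \ge\Lambda_{d,k}-\frac{480\sqrt{1000A}}{1-2q_0}\,k^{1/3}-\log(1000A).
\]
Since $\log(1000A)\le\sqrt{1000A}$, the theorem follows.
\end{proof}

\begin{remark}[The lower bound must depend on $q_0$]\label{rem:q0}
Take $d=2k+1$, $\delta=1/4$ and $m=M_{d,k}$. Let $n\ge C'd2^d$ for a large
absolute constant $C'$. By the Chernoff and union bounds, with probability at
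least $7/8$ every vertex is sampled at least $n2^{-d}/3$ times. Then
$\hSigma\succeq\frac13I_m$, so Step~1 gives $\Npar=O(d2^d)$. On the other hand,
$\Lambda_{d,k}\ge d\log2-1$ because $\Psi$ is $2$-Lipschitz, and
$\log m\ge\frac23\lfloor k^{1/3}\rfloor\log k$. Hence
\[
 \log\frac{\Npar}{m+t}\le\Lambda_{d,k}-\bigl(\tfrac23-o(1)\bigr)k^{1/3}\log k
 \qquad(k\to\infty).
\]
\end{remark}

\begin{thebibliography}{EHE24}\small

\bibitem[Bou02]{Bou02} O. Bousquet. A Bennett concentration inequality and its
application to suprema of empirical processes. \emph{C. R. Math.}
334(6):495--500, 2002.

\bibitem[CGZ16]{CGZ16} X. Chen, A. Guntuboyina and Y. Zhang. On Bayes risk
lower bounds. \emph{J. Mach. Learn. Res.} 17, 2016. arXiv:1410.0503.

\bibitem[CT06]{CT06} T. M. Cover and J. A. Thomas. \emph{Elements of
Information Theory}, second edition. Wiley, 2006.

\bibitem[DW13]{DW13} J. C. Duchi and M. J. Wainwright. Distance-based and
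continuum Fano inequalities with applications to statistical estimation.
arXiv:1311.2669, 2013.

\bibitem[EHE24]{EHE24} A. El Hanchi, C. J. Maddison and M. A. Erdogdu. Minimax
linear regression under the quantile risk. \emph{Proceedings of COLT}, PMLR
247:1516--1572, 2024.

\bibitem[FM19]{FM19} Y. Filmus and E. Mossel. Harmonicity and invariance on
slices of the Boolean cube. \emph{Probab. Theory Related Fields}
175:721--782, 2019.

\bibitem[KM15]{KM15} V. Koltchinskii and S. Mendelson. Bounding the smallest
singular value of a random matrix without concentration. \emph{Int. Math. Res.
Not.}, 2015. arXiv:1312.3580.

\bibitem[KS21]{KS21} N. Kirshner and A. Samorodnitsky. A moment ratio bound for
polynomials and some extremal properties of Krawchouk polynomials and Hamming
spheres. \emph{IEEE Trans. Inf. Theory} 67(6):3509--3541, 2021.

\bibitem[PS19]{PS19} Y. Polyanskiy and A. Samorodnitsky. Improved log-Sobolev
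inequalities, hypercontractivity and uncertainty principle on the hypercube.
\emph{J. Funct. Anal.} 277(11):108280, 2019.

\bibitem[Rot81]{Rot81} O. S. Rothaus. Diffusion on compact Riemannian manifolds
and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 42:102--109, 1981.

\bibitem[Sam08]{Sam08} A. Samorodnitsky. A modified logarithmic Sobolev
inequality for the Hamming cube and some applications. arXiv:0807.1679, 2008.

\bibitem[Sau72]{Sau72} N. Sauer. On the density of families of sets.
\emph{J. Combin. Theory Ser. A} 13:145--147, 1972.

\bibitem[Str84]{Str84} D. W. Stroock. \emph{An Introduction to the Theory of
Large Deviations}. Springer, 1984.

\bibitem[Var85]{Var85} N. Th. Varopoulos. Hardy--Littlewood theory for
semigroups. \emph{J. Funct. Anal.} 63:240--260, 1985.

\bibitem[VC71]{VC71} V. N. Vapnik and A. Ya. Chervonenkis. On the uniform
convergence of relative frequencies of events to their probabilities.
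\emph{Theory Probab. Appl.} 16:264--280, 1971.

\bibitem[Wei26]{Wei26} T. Weinberger. Subspace uncertainty and sharp sampling
thresholds on the Boolean cube. arXiv:2610.12358, 2026.

\bibitem[ZH18]{ZH18} N. Zhivotovskiy and S. Hanneke. Localization of VC
classes: beyond local Rademacher complexities. \emph{Theoret. Comput. Sci.}
742, 2018. arXiv:1606.00922.

\end{thebibliography}
\end{document}
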